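\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assM}{Assumption M$(p,K)$}
\newtheorem*{assI}{Assumption I$(K)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}[1]{\lVert #1\rVert_{\rm op}}

\title{The Triangle Condition for the Marked Random Connection Model\\ with Unbounded Weights: the Optimal Moment Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
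\maketitle

\begin{abstract}
We study the random connection model on a marked Poisson process in $\R^d$, $d>6$. Its mean-degree kernel is assumed to be dominated by a product of weights with a finite $p$-th moment. If $p>2d/(d-2)$, then the triangle condition holds as soon as the dimension is large or the model is sufficiently spread out, whatever the spatial profile of the connection function. The exponent is optimal: for every $p<2d/(d-2)$ there are arbitrarily spread-out models whose critical triangle is infinite. For $p>2(d+2)/(d-2)$ we also obtain an Ornstein--Zernike equation and, under two further hypotheses, an infrared bound. The proofs combine sprinkling with the sharp form of Young's inequality.
\end{abstract}

\section{Introduction}

\subsection{Phase transition in percolation}
The triangle condition of Aizenman and Newman \cite{AN} is the standard route to mean-field critical behaviour in percolation. Hara and Slade \cite{HS} verified it by the lace expansion, on $\mathbb Z^d$ in high dimension and for spread-out models with $d>6$. Heydenreich, van der Hofstad, Last and Matzke \cite{HHLM} did the same for the random connection model without marks, whose critical two-point function was then analysed by Dickson and Liu \cite{DL}. Recently Duminil-Copin, Markar, Panis and Slade \cite{DMPS} proved the triangle condition for finite-range spread-out lattice percolation with no lace expansion.

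\subsection{Complex networks}
Spatial network models give each vertex a random weight, and the weights are usually unbounded \cite{GHMM}. Dickson and Heydenreich \cite{DH} treated models with marks in sufficiently high dimension, and Caicedo and Dickson \cite{CD} derived critical exponents from the resulting triangle condition. The hypotheses of \cite{DH} require a bounded mean-degree kernel. This excludes the Boolean model with unbounded radii and all scale-free models. They also include three conditions on the spatial profile.

We show that the triangle condition needs no condition on the profile, and we determine how heavy the weights may be. The threshold is the Sobolev exponent $2d/(d-2)$.

\subsection{The Marked Random Connection Model}
Let $(\Ecal,\Pcal)$ be a standard Borel probability space, $\X=\R^d\times\Ecal$ and $\nu=\mathrm{Leb}\otimes\Pcal$. Write points as $x=(\bar x,a)$ and $y=(\bar y,b)$. Integrals over $\X$ are with respect to $\nu$. The connection function $\varphi(x,y)=\varphi(\bar x-\bar y;a,b)\in[0,1]$ is even in $\bar x-\bar y$ and symmetric in $a,b$. The vertices form a Poisson process of intensity $\lambda\nu$, and each pair $x,y$ is joined independently with probability $\varphi(x,y)$. Let $\tau_\lambda(x,y)$ be the probability that two added points $x,y$ are connected.

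We identify kernels with integral operators, and write $\Phi$ and $T_\lambda$ for those given by $\varphi$ and $\tau_\lambda$. The spatial Fourier transforms $\widehat\Phi(k)$ and $\widehat T_\lambda(k)$ act on $L^2(\Ecal)$. The top of the spectrum is denoted by $\Sp(\cdot)$. The \emph{mean-degree kernel} is $D=\widehat\Phi(0)$. We assume that $D$ is a bounded non-zero operator and rescale space so that $\op D=1$. As in \cite{DH}, set
\[
\chi(\lambda)=\op{\widehat T_\lambda(0)},\qquad \lambda_O=\inf\{\lambda:\chi(\lambda)=\infty\},\qquad \triangle_\lambda=\lambda^2\operatorname*{ess\,sup}_{x,y}T_\lambda^3(x,y).
\]

\subsection{Overview}
Section~\ref{sec:res} states the results and Section~\ref{sec:pre} collects tools. Section~\ref{sec:exp} derives an expansion by exploring clusters. It is a variant of the lace expansion of \cite{HS,HHLM} in which all diagrams are ladders. Section~\ref{sec:boot} bounds the two-point function up to $\lambda_O$, using only the first step of the expansion. Section~\ref{sec:diag} sums the whole expansion, Section~\ref{sec:main} completes the proofs of the positive results, and Section~\ref{sec:counter} constructs the counterexample.

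The plan of Section~\ref{sec:boot}, a bootstrap that pairs a sprinkling inequality from \cite{Hut} with the differential inequality of \cite{AN}, is that of \cite{DMPS}. We replace their random walk estimates by the sharp Young inequality, used as in the work of Bobkov and Chistyakov \cite{BC} on R\'enyi entropies. Large weights are handled by interpolating with the trivial bound $\tau_\lambda\le1$.

\section{Results}\label{sec:res}

\subsection{The Triangle Condition}

\begin{assM}
There is a function $W\colon\Ecal\to[1,\infty)$ with $\|W\|_{L^p(\Pcal)}\le K$ such that $D(a,b)\le W(a)W(b)$ for all $a,b$.
\end{assM}

Our small parameter is
\[
\eps=2^{-d}\|\varphi\|_\infty .
\]
It is small for every model in high dimension, and for spread-out models in any dimension.

\begin{theorem}\label{thm:tri}
Let $p>2$ and $K\ge1$. There are $C,c>0$, depending only on $p$ and $K$, such that the following holds with $\beta=C\eps^c$. If $d>6$, $p>2d/(d-2)$, Assumption M$(p,K)$ holds and $\beta\le1$, then $1\le\lambda_O\le1+\beta$,
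\begin{equation}\label{eq:gamma}
\frac1{\lambda_O-\lambda}\le\chi(\lambda)\le\frac{1+\beta}{\lambda_O-\lambda}\qquad(\lambda<\lambda_O),
\end{equation}
and
\begin{equation}\label{eq:tri}
T_{\lambda_O}^3(x,y)\le\beta\,W(a)W(b).
\end{equation}
\end{theorem}

The first inequality in Assumption (H.1) of \cite{DH} says that $W$ can be taken constant, and \eqref{eq:tri} is then their triangle condition. So the rest of (H.1) and all of (H.2) and (H.3) can be dropped. The theorem also gives the spread-out result for $d>6$ anticipated in \cite{DH}. The next theorem shows that its moment exponent cannot be lowered.

\begin{theorem}\label{thm:counter}
Let $d>6$, $2\le p<2d/(d-2)$, $p'<\infty$ and $\eps_0>0$. There is a model with $\|\varphi\|_\infty\le\eps_0$ which satisfies Assumption M$(p,2)$ with $W\in L^{p'}(\Pcal)$, and for which $\triangle_{\lambda_O}=\infty$. In fact $T^3_{\lambda_O}(\,\cdot\,;a,a)$ is essentially unbounded for a mark $a$ with $\Pcal(\{a\})>0$.
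\end{theorem}

In particular, no dimension is high enough to give the triangle condition for all models with a prescribed number of finite moments. The constants in Theorem~\ref{thm:tri} must depend on $K$.

\subsection{Two-Point Operator}
Put
\[
\Omega(k)=\sup_{a,b}\frac{D(a,b)-\widehat\varphi(k;a,b)}{W(a)W(b)},\qquad e(k)=1-\Sp(\widehat\Phi(k)).
\]

\begin{assI}
(i) $\Omega(k)\le Ke(k)$ for all $k$. (ii) The eigenvalue $1$ of $D$ is simple, and the rest of its spectrum is at most $1-1/K$.
\end{assI}

Part (i) is the weighted form of the second inequality in (H.1). Part (ii) holds, for some $K$, for every irreducible $D$ satisfying Assumption M.

\begin{theorem}\label{thm:oze}
Let $p>2$ and $K\ge1$. There are $C,c>0$, depending only on $p$ and $K$, such that the following holds with $\beta=C\eps^c$. Suppose that $d>6$, $p>2(d+2)/(d-2)$, Assumption M$(p,K)$ holds and $\beta\le1$. Let $\lambda\in[0,\lambda_O]$.
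\begin{itemize}
\item[(a)] There is a self-adjoint $\Pi_\lambda$ satisfying the Ornstein--Zernike equation
\begin{equation}\label{eq:oze}
T_\lambda=\Phi+\Pi_\lambda+\lambda T_\lambda(\Phi+\Pi_\lambda),
\end{equation}
with $\op{\Pi_\lambda}\le\beta$, $\op{\widehat\Pi_\lambda(k)}\le\beta$ and $\op{\widehat\Pi_\lambda(0)-\widehat\Pi_\lambda(k)}\le\beta\,\Omega(k)$ for all $k$.
\item[(b)] If Assumption I$(K)$ also holds, then for all $k$ with $e(k)>0$,
\[
\lambda\op{\widehat T_\lambda(k)}\le\frac{\Sp(\widehat\Phi(k))+\beta}{\Sp(\widehat\Phi(0))-\Sp(\widehat\Phi(k))}\vee1 .
\]
\end{itemize}
At $\lambda_O$, \eqref{eq:oze} is an identity between kernels, and $\widehat T_{\lambda_O}(k)$ is defined by solving its Fourier transform.
\end{theorem}

\begin{remark}
Assumption I(ii) has no counterpart in \cite{DH}, so part (b) does not formally contain their infrared bound. It takes the place of \cite[Lemma~6.4]{DH}, which bounds the variation in $k$ of $\Sp(\widehat\Phi+\widehat\Pi)-\Sp(\widehat\Phi)$ by twice the variation of $\widehat\Pi$. That inequality fails for general self-adjoint operators. For example, take $\widehat\Pi=\mathrm{diag}(0,2t)$ at two momenta, with $\widehat\Phi=\mathrm{diag}(1,1-t)$ at one and $\widehat\Phi=\mathrm{diag}(1-t,1-t)$ at the other.
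\end{remark}

\begin{remark}
We do not decide the endpoint $p=2d/(d-2)$ of Theorem~\ref{thm:tri}, nor whether Theorem~\ref{thm:oze} extends to $2d/(d-2)<p\le2(d+2)/(d-2)$. Both ranges shrink to $p=2$ as $d\to\infty$. We also do not prove that $\lambda_O$ equals the percolation threshold when $W$ is unbounded; see \cite{CD,CL2} for results under uniform bounds.
\end{remark}

\subsection{Examples of Models}

\paragraph{Spread-Out Models.} Replacing $\varphi(\bar x;a,b)$ by $\ell^{-d}\varphi(\bar x/\ell;a,b)$ leaves $D$ unchanged and multiplies $\eps$ by $\ell^{-d}$.

\paragraph{Boolean Model.} Mark a ball of radius $r$ by the volume $v$ of the ball of radius $2r$. Before normalisation, $\sqrt{vv'}\le D(v,v')\le v\vee v'$. Hence, for any fixed law of $v$ with a finite moment of order greater than $2$, Theorem~\ref{thm:tri} applies in all large dimensions.

\paragraph{Weight-Dependent Models.} Let $\varphi=\rho\big((a\wedge b)^\gamma(a\vee b)^{\gamma'}|\bar x|^d\big)$, with uniform marks in $(0,1)$, $\gamma,\gamma'\ge0$ and any integrable profile $\rho$ \cite{GHMM}. One can take $W(a)=Ca^{-\gamma_*}$ with $\gamma_*=\gamma\vee\frac{\gamma+\gamma'}2$. The moment condition of Theorem~\ref{thm:tri} becomes $\gamma_*<\frac12-\frac1d$.

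\paragraph{Weighted Gaussian Model.} Let $\varphi=\exp(-\pi|\bar x|^2(ww')^{-2/d})$, where the weights $w$ are bounded below and $\E w^2=1$. Then $D$ has rank one and $e(k)\ge c(|k|^2\wedge1)$. Assumption~I holds with $W=Cw^{1+2/d}$. So if $w$ has a finite moment of order greater than $2$, both positive theorems apply in all large dimensions.

\section{Preliminaries}\label{sec:pre}

\subsection{Probabilistic Lemmas}
We often omit $\lambda$ from the notation. Let $G=1+\lambda T$, with kernel $G(x,\mathrm dy)=\delta_x(\mathrm dy)+\lambda\tau(x,y)\dd y$. Let $\Ccal(x)$ be the cluster of an added point $x$. For a set $A\subset\X$ put $q_A(t)=1-\prod_{w\in A}(1-\varphi(w,t))$, so that $\E q_{\Ccal(x)}(t)=\tau(x,t)$. Besides the Mecke equation, we use two standard facts.

\emph{The BK inequality} (\cite{HHLM}; \cite[Theorem~3.1]{DH}). The probability that several distinct pairs of added points are joined by paths with disjoint interiors is at most the product of the individual probabilities. Each path may be restricted to a prescribed set of marks.

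\emph{The spatial Markov property} (\cite{HHLM}; \cite[Section~7]{CL1}). Given the cluster $A$ of an added point, or the union $A$ of the clusters of finitely many added points, the remaining vertices form a random connection model of intensity $\lambda(1-q_A)\nu$.

View the process of intensity $\lambda+\delta$ as the process of intensity $\lambda$ together with independent new points. Cutting a path at its first new point, or at all of them, gives the pointwise \emph{sprinkling inequalities}
\begin{equation}\label{eq:spr}
T_{\lambda+\delta}\le T_\lambda+\delta T_\lambda T_{\lambda+\delta},\qquad T_{\lambda+\delta}\le\sum_{n\ge0}\delta^nT_\lambda^{n+1}.
\end{equation}
Thus $\chi(\lambda+\delta)\le\chi(\lambda)/(1-\delta\chi(\lambda))$ if $\delta\chi(\lambda)<1$. This gives $\chi(\lambda_O)=\infty$ and the lower bound in \eqref{eq:gamma}. Since $T_0=\Phi$, the first inequality and its transpose give
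\begin{equation}\label{eq:sandwich}
T\le\Phi+\lambda\Phi T,\qquad T-\Phi\le\lambda\Phi^2+\lambda^2\Phi^3+\lambda^2\Phi(T-\Phi)\Phi .
\end{equation}
Cutting two paths from $x$ at the point where they separate gives the tree-graph bounds \cite{AN}
\begin{equation}\label{eq:tree}
\E\big[q_{\Ccal(x)}(v)\,q_{\Ccal(x)}(t)\big]\le\int G(x,\mathrm dy)\,\tau(y,v)\tau(y,t),\qquad
\E|\Ccal(x)|^2\le\int G(x,\mathrm dy)\,(G1(y))^2 .
\end{equation}
Finally, paths are finite, so $\tau_\lambda$ is left-continuous in $\lambda$.

\subsection{Convolution Lemmas}
The sharp Young inequality \cite{Bec,BL} states that if $z_0,\dots,z_n\ge0$ sum to $1$, then on $\R^d$
\begin{equation}\label{eq:young}
\|f_1*\dots*f_n\|_{1/z_0}\le\Gamma^d\prod_{i=1}^n\|f_i\|_{1/(1-z_i)},\qquad \Gamma^2=\prod_{i=0}^n\frac{z_i^{z_i}}{(1-z_i)^{1-z_i}} .
\end{equation}
Here $\Gamma\le1$, and $\Gamma<1$ when at least three of the $z_i$ are non-zero.

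For a translation-invariant kernel $Q$ and an \emph{index} $\sigma\in[0,1]$, define
\[
N_\sigma[Q](a,b)=\|Q(\,\cdot\,;a,b)\|_{L^{1/\sigma}(\R^d)},\qquad |Q|_\sigma=\op{N_\sigma[Q]} .
\]
Then $\chi=|T|_1$, and $N_{\sigma+\sigma'-1}[QQ']\le N_\sigma[Q]N_{\sigma'}[Q']$ when $\sigma+\sigma'\ge1$. We write $WW$ for the kernel $W(a)W(b)$.

Let $d_0$ be the least dimension allowed, for the given $p$, in the theorem being proved. Fix $u\in(2/d_0,1/3)$ and put $\theta=2u/(1-u)$. We choose $u$ so close to $2/d_0$ that
\[
2+\theta\le p\quad\text{for Theorem~\ref{thm:tri}},\qquad 2+2\theta\le p\quad\text{for Theorem~\ref{thm:oze}}.
\]
This is possible because $u=2/d$ gives $2+\theta=\frac{2d}{d-2}$ and $2+2\theta=\frac{2(d+2)}{d-2}$. Set $s=\min(ud_0/2,3/2)>1$. Until Section~\ref{sec:counter}, constants $C,c$ may change from line to line but depend only on $p$ and $K$. Note that for fixed $\Gamma<1$ and $c'>0$ there is $c>0$ with $\Gamma^d\|\varphi\|_\infty^{c'}\le\eps^c$.

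\begin{lemma}\label{lem:power}
For $Q\ge0$ and $n\ge1$,
\[
N_{1-u}[Q^n]\le\frac{\Gamma_n^d}{n}\sum_{i=1}^nN_1[Q]^{i-1}N_{1-u}[Q]\,N_1[Q]^{n-i},
\]
where $\Gamma_2<1$ and $\Gamma_n^d\le Cn^{-s}$ for all $d\ge d_0$. In particular $|Q^n|_{1-u}\le Cn^{-s}|Q|_1^{n-1}|Q|_{1-u}$.
\end{lemma}

\begin{proof}
Fix the intermediate marks, and apply \eqref{eq:young} with $z_0=1-u$ and $z_i=u/n$. Since $(1-z)^{-(1-z)}\le \mathrm e^z$, the constant obeys $\Gamma_n^2\le(\mathrm e/n)^u$. Hence $\Gamma_n^d\le\min(1,(\mathrm e/n)^{ud/2})\le Cn^{-s}$. By H\"older's inequality and the inequality of the means,
\[
\prod_i\|f_i\|_{1/(1-u/n)}\le\prod_i\|f_i\|_1^{1-1/n}\|f_i\|_{1/(1-u)}^{1/n}\le\frac1n\sum_i\|f_i\|_{1/(1-u)}\prod_{l\ne i}\|f_l\|_1 .
\]
Now integrate over the marks.
\end{proof}

\section{The Expansion}\label{sec:exp}

Let $0<\lambda<\lambda_O$. By \eqref{eq:sandwich}, $\widehat T(0)\le C_\lambda WW$, so clusters are almost surely finite. Fix $f\ge0$ with $Gf<\infty$. For finite $A\subset\X$, let $\Psi(A,v)$ be the expected sum of $f$ over $\Ccal(v)$ in the model of intensity $\lambda(1-q_A)\nu$. Then $\Psi(\emptyset,v)=Gf(v)$, and we put
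\[
U(A,v)=Gf(v)-\Psi(A,v)\ge0 .
\]

In the model of intensity $\lambda\nu$, colour each Poisson point $t$ red with probability $q_A(t)$. Let $\Ccal_0$ be the cluster of $v$ among the points that are not red. Let $\mathcal N$ be the set of red points adjacent to $\Ccal_0$, in uniformly random order. Call the components of the graph outside $\Ccal_0\cup\mathcal N$ \emph{pieces}. For $t\in\mathcal N$, let $A_t$ consist of $\Ccal_0$, the earlier points of $\mathcal N$, and all pieces adjacent to those earlier points. Define
\[
M\Theta(A,v)=\E\sum_{t\in\mathcal N}\Theta(A_t,t).
\]
Let $M_0\Theta(v)$ be the same expectation when all points are red. A function $g$ on $\X$ is identified with $\Theta(A,t)=g(t)$. In particular $M_0g=\lambda\Phi g$.

\begin{lemma}\label{lem:explore}
We have $U=M(Gf-U)$ and $\lambda Tf=M_0(Gf-U)$. Moreover, for $g\ge0$,
\begin{equation}\label{eq:M1}
Mg(A,v)\le\lambda\int q_A(t)\tau(v,t)g(t)\dd t .
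\end{equation}
If $0\le\Theta(A,v)\le\int q_A(t)b(v,t)\dd t$ for all $A,v$, with $b\ge0$, then
\begin{align}
M\Theta(A,v)&\le\lambda\int q_A(t)\,G(v,\mathrm dy)\,\tau(y,t)\tau(y,t')\,b(t,t')\dd t\dd t',\label{eq:M2}\\
M_0\Theta(v)&\le\lambda\int\varphi(v,t)\tau(v,t')\,b(t,t')\dd t\dd t'.\label{eq:M3}
\end{align}
\end{lemma}

\begin{proof}
The expected sum of $f$ over $\Ccal_0$ is $\Psi(A,v)$. The set $\Ccal(v)\setminus\Ccal_0$ is the disjoint union, over $t\in\mathcal N$, of $t$ and the pieces adjacent to $t$ but to no earlier point of $\mathcal N$. Given $\Ccal_0$, $\mathcal N$ and $A_t$, the points outside $A_t\cup\mathcal N$ form a model of intensity $\lambda(1-q_{A_t})\nu$, and their edges to $t$ are unexplored. So the part belonging to $t$ contributes $\Psi(A_t,t)=Gf(t)-U(A_t,t)$ in conditional expectation. This proves both identities.

For the bounds, apply the Mecke equation to $t$. If $t\in\mathcal N$, then $t$ is red and is adjacent to the cluster of $v$ in the graph without $t$. That cluster contains $A_t$. This gives \eqref{eq:M1} and, with \eqref{eq:tree}, also \eqref{eq:M2}. When all points are red, $t$ must be adjacent to $v$ itself, which gives \eqref{eq:M3}.
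\end{proof}

Define kernels $\pi^{(n)}\ge0$ by $\lambda\pi^{(n)}g=M_0M^ng$. They are invariant under translations and spatial reflection. By Lemma~\ref{lem:explore},
\begin{equation}\label{eq:ladder}
\pi^{(n)}(y_0,t_n)\le\lambda^n\int\varphi(y_0,t_0)\,\tau(y_0,t_1)\prod_{i=1}^{n-1}\Big[G(t_{i-1},\mathrm dy_i)\,\tau(y_i,t_i)\,\tau(y_i,t_{i+1})\Big]\tau(t_{n-1},t_n)\dd t_0\cdots\mathrm dt_{n-1}.
\end{equation}
Iterating the identities and using $0\le U\le MGf$ gives, whenever the terms are finite,
\begin{equation}\label{eq:expansion}
\Big|Tf-\Big(\Phi+\sum_{n=1}^{m-1}(-1)^n\pi^{(n)}\Big)Gf\Big|\le\pi^{(m)}Gf .
\end{equation}

\section{Uniform Bounds on the Two-Point Function}\label{sec:boot}

Define the weighted triangle
\[
\nabla_\lambda=\int W(a)W(b)\,\tau_\lambda(\bar x;a,b)\,T^2_\lambda(\bar x;a,b)\dd\bar x\,\Pcal(\mathrm da)\Pcal(\mathrm db).
\]

\begin{lemma}\label{lem:AN}
If $0<\lambda<\lambda_O\wedge2$, then the lower right derivative of $\chi$ at $\lambda$ is at least $(1-81K^2\nabla_\lambda)\chi(\lambda)^2$.
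\end{lemma}

\begin{proof}
The operator $\widehat T(0)$ is Hilbert--Schmidt with a non-negative kernel. So it has a unit eigenfunction $h\ge0$ with eigenvalue $\chi\ge1$. By \eqref{eq:sandwich}, $\chi h\le(1+\lambda\chi)Dh$, and so $h\le3KW$. Regard $h$ as a function on $\X$. Then $Gh=(1+\lambda\chi)h$.

Let $p_v(x,y)$ be the probability that $x$ and $y$ are not connected, but become connected when $v$ is added. Given the old graph, the number of new points that would do this is Poisson. Hence
\[
\liminf_{\delta\downarrow0}\frac{\tau_{\lambda+\delta}(x,y)-\tau_\lambda(x,y)}\delta\ge\int p_v(x,y)\dd v .
\]
Condition on $\Ccal(x)$ and take $f=h$ in Section~\ref{sec:exp}. Using $U\le MGh$, \eqref{eq:M1} and \eqref{eq:tree}, we get
\begin{align*}
\int p_v(x,y)h(y)\dd y&=\lambda^{-1}\E\big[q_{\Ccal(x)}(v)\big(\Psi(\Ccal(x),v)-h(v)\big)\big]\\
&\ge\chi\,\tau(x,v)h(v)-(1+\lambda\chi)\int G(x,\mathrm dy)\,\tau(y,v)\tau(y,t)\tau(v,t)h(t)\dd t .
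\end{align*}
Integrate over $v$, and over the mark of $x$ against $h$. The result is at least $\chi^2-(1+\lambda\chi)^2\,9K^2\nabla_\lambda$. Since $\chi(\lambda+\delta)\ge\langle h,\widehat T_{\lambda+\delta}(0)h\rangle$, Fatou's lemma finishes the proof.
\end{proof}

For a large constant $L$, define
\[
\lambda_0=0,\qquad \chi_j=\chi(\lambda_j),\qquad \delta_j=(1-1/L)/\chi_j,\qquad \lambda_{j+1}=\lambda_j+\delta_j,\qquad T_j=T_{\lambda_j}.
\]
In the next proposition $C$ may depend on $L$. Apart from Section~\ref{sec:counter}, we take one fixed $L=L(p,K)$.

\begin{prop}\label{prop:boot}
Let $L$ be large enough, and let $\eps$ be small enough in terms of $L$, $p$ and $K$. Then $\lambda_j\uparrow\lambda_O\le2$, and
\begin{equation}\label{eq:scales}
(L/2)^j\le\chi_j\le L^j,\qquad |T_j^2|_{1-u}\le(L/64)^j|\Phi^2|_{1-u}.
\end{equation}
For $\lambda\le\lambda_O$ and $0\le\sigma\le1-u$,
\begin{equation}\label{eq:line}
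N_{1-u}[T-\Phi]\le C\eps^cWW,\qquad N_\sigma[T]\le\big(C\|\varphi\|_\infty^u\,WW\big)^{\sigma/(1-u)},
\end{equation}
and $\nabla_\lambda\le C\eps^c$.
\end{prop}

\begin{proof}
By \eqref{eq:spr}, $\chi_{j+1}\le L\chi_j$. Also $T_{j+1}^2\le\sum_{n\ge0}(n+1)\delta_j^nT_j^{n+2}$. Apply Lemma~\ref{lem:power} to $Q=T_j^2$, estimating a leftover factor $T_j$ at index $1$. This gives $|T_j^{n+2}|_{1-u}\le C(n+1)^{-s}\chi_j^n|T_j^2|_{1-u}$. Therefore
\[
|T_{j+1}^2|_{1-u}\le C\sum_{n\ge0}(n+1)^{1-s}(1-1/L)^n\,|T_j^2|_{1-u}\le CL^{2-s}|T_j^2|_{1-u},
\]
with $C$ independent of $L$. Since $s>1$, we have $CL^{2-s}\le L/64$ for large $L$. This proves the upper bounds in \eqref{eq:scales}.

We prove the remaining claims by induction. Suppose that $\chi_j\ge(L/2)^j$ for $j\le J$. Then $\delta_j\le(2/L)^j$ for these $j$, and $\lambda_{J+1}\le2$. By \eqref{eq:spr}, $T_{j+1}-T_j\le\delta_jT_{j+1}^2$. So for $\lambda\le\lambda_{J+1}$,
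\[
|T-\Phi|_{1-u}\le\sum_{j\le J}(2/L)^j(L/64)^{j+1}|\Phi^2|_{1-u}\le L|\Phi^2|_{1-u}.
\]
Now $N_{1-u}[\Phi]\le\|\varphi\|_\infty^uD^{1-u}\le\|\varphi\|_\infty^uWW$. Lemma~\ref{lem:power} gives $N_{1-u}[\Phi^2]\le C\Gamma_2^d\|\varphi\|_\infty^uWW$. For any non-negative kernel $B$ on $\Ecal$ we have $DBD\le K^2\op B\,WW$. Hence \eqref{eq:sandwich} yields
\[
N_{1-u}[T-\Phi]\le C\Gamma_2^d\|\varphi\|_\infty^uWW .
\]
This gives the first bound in \eqref{eq:line}, and the second for $\sigma=1-u$. Since $\tau\le1$, we have $N_\sigma[T]\le N_{1-u}[T]^{\sigma/(1-u)}$ pointwise, which gives the second bound in general.

To bound $\nabla_\lambda$, fix the three marks in it and apply \eqref{eq:young} with $z=(0,u,u,1-2u)$. The two factors of $T^2$ get index $1-u$, and the factor $\tau$ gets index $2u$. By \eqref{eq:line},
\[
\nabla_\lambda\le C\eps^c\Big(\int W^{2+\theta}\dd\Pcal\Big)^2\int W^2\dd\Pcal\le C\eps^c .
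\]
The constant does not depend on $J$. For small $\eps$, Lemma~\ref{lem:AN} now shows that the increasing function $-1/\chi$ has derivative at least $1-1/L$ almost everywhere on $[0,\lambda_{J+1}]$. Thus
\[
\frac1{\chi_{J+1}}\le\frac1{\chi_J}-(1-1/L)\delta_J\le\frac2{L\chi_J},
\]
which closes the induction. The $\chi_j$ are finite and tend to infinity, so $\lambda_j\uparrow\lambda_O$. The bounds extend to $\lambda_O$ by monotone convergence.
\end{proof}

\section{Convergence of the Expansion}\label{sec:diag}

In this section $2+2\theta\le p$, $\eps$ is small and $\lambda\le\lambda_O$. Let $\bar\pi^{(n)}$ denote the right side of \eqref{eq:ladder}, and let $\mathcal W(a,b)=(W(a)W(b))^{1+\theta}$. Note that $\op{\mathcal W}\le K^p$.

\subsection{Diagrammatic bounds}

\begin{lemma}\label{lem:ladder}
For $n\ge1$, $N_1[\bar\pi^{(n)}]\le(C\eps^c)^n\mathcal W$.
\end{lemma}

\begin{proof}
In \eqref{eq:ladder}, call the lines $(y_i,t_i)$ \emph{rungs} and the lines $(y_{i-1},t_i)$ \emph{arcs}. Call the lines $(t_{i-1},y_i)$ and $(t_{n-1},t_n)$ \emph{links}. The rungs and links form a path from $y_0$ to $t_n$, the \emph{spine}. Expanding each $G$ gives $2^{n-1}$ diagrams, in which each of the first $n-1$ links is either a factor $\lambda\tau$ or is contracted.

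Fix one diagram and all its marks. Each line is then an even function on $\R^d$. The spatial integral equals $\int\varphi\,\omega_0$, where steps $n,n-1,\dots,1$ compute
\begin{equation}\label{eq:steps}
\omega_{n-1}=\text{arc}*\text{link},\qquad \omega_{i-1}=\text{arc}*\text{link}*(\text{rung}\cdot\omega_i),
\end{equation}
and a contracted link is omitted. Give the arcs index $2u$. Give the links and the first rung $\varphi$ index $1-u$. Give the rung in step $i$ index $1-u$ if the link of that step is present, and index $1-2u$ if it is contracted. By H\"older's inequality and \eqref{eq:young}, each $\omega_i$ then has index $u$. In each step the non-zero $z$'s are $u,u,1-2u$. Together with the power of $\|\varphi\|_\infty$ from the arc, each step therefore contributes $C\eps^c$.

By \eqref{eq:line}, a spine line contributes at most a factor $W$ at each endpoint, and an arc at most $W^\theta$. An inner vertex meets two spine lines and at most two arcs, and $\int W^{2+2\theta}\dd\Pcal\le K^p$. Each of $y_0$ and $t_n$ meets one spine line and one arc.
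\end{proof}

\subsection{Displaced diagrams}
Fix $k$ and write $\Omega=\Omega(k)$; we may assume $\Omega>0$. Let $\psi(\bar x)=1-\cos(k\cdot\bar x)$, and let $Q^\psi$ be the kernel $Q$ multiplied by $\psi$. Then $N_1[\Phi^\psi]\le\Omega\,WW$. We use the elementary inequality
\begin{equation}\label{eq:cos}
\psi(\bar x_1+\dots+\bar x_r)\le r\sum_i\psi(\bar x_i).
\end{equation}

\begin{lemma}\label{lem:displine}
$N_{1-2u}[(T-\Phi)^\psi]\le C\,\Omega\,WW$.
\end{lemma}

\begin{proof}
For even non-negative kernels the sine terms integrate to zero, and so
\[
|(QQ')^\psi|_1\le|Q^\psi|_1|Q'|_1+|Q|_1|Q'^\psi|_1 .
\]
With \eqref{eq:spr} this gives $|T_{j+1}^\psi|_1\le L^2|T_j^\psi|_1$, and hence $|(T_j^3)^\psi|_1\le CL^{4j}\Omega$. By \eqref{eq:scales} and \eqref{eq:line}, $|T_j^3|_{1-2u}\le|T_j^2|_{1-u}|T_j|_{1-u}\le C(L/64)^j$. Put $b_m(j)=|(T_j^m)^\psi|_{1-2u}$. Splitting $T^6=T^3T^3$ with \eqref{eq:cos} gives $b_6(j)\le C(L^5/64)^j\Omega$.

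For $2\le m\le5$ we have $b_m(0)\le C\Omega$: use \eqref{eq:cos}, and estimate $\Phi^\psi$ at index $1$ and one other factor at index $1-2u$. Moreover $T_{j+1}^m-T_j^m\le m\delta_jT_{j+1}^{m+1}$ and $\delta_j\le(2/L)^j$. So, successively for $m=5,4,3,2$,
\[
b_m(j)\le C\big(2^{6-m}L^{m-1}/64\big)^j\Omega .
\]
One more summation gives $|(T-\Phi)^\psi|_{1-2u}\le\sum_j\delta_jb_2(j+1)\le C\Omega$.

Finally, multiply the second inequality in \eqref{eq:sandwich} by $\psi$ and use \eqref{eq:cos}. Where $\psi$ falls on a factor $\Phi$, estimate that factor at index $1$ and another at index $1-2u$. Where it falls on $T-\Phi$, use the bound just proved.
\end{proof}

\begin{lemma}\label{lem:dispdiag}
$\sum_{n\ge1}N_1[(\bar\pi^{(n)})^\psi]\le C\eps^c\,\Omega\,\mathcal W$.
\end{lemma}

\begin{proof}
The spine has at most $2n$ lines. By \eqref{eq:cos}, at the cost of a factor $(2n)^2$ we may assume that $\psi$ is attached to one spine line $\ell$. Let $m\ge1$. By Lemma~\ref{lem:ladder}, the region where $\psi(\ell)\le m\Omega$ contributes at most $m\Omega(C\eps^c)^n\mathcal W$.

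On the remaining region, write $\tau\psi=\varphi\psi+(\tau-\varphi)\psi$ on $\ell$. Estimate the first term at index $1$ and the second at index $1-2u$. Either way $\ell$ contributes at most $C\Omega\,WW$. Keep the indices of Lemma~\ref{lem:ladder}, with the following changes.
\begin{itemize}
\item Let $\ell$ be the link of step $i$. If it has index $1$, lower the index of the arc of that step to $u$; then $\omega_{i-1}$ has index $u$. If it has index $1-2u$, then $\omega_{i-1}$ has index $0$.
\item Let $\ell$ be the rung $(y_i,t_i)$, with index $1-2u$. Then $\omega_{i-1}$ has index $0$ if the link of step $i$ is present, and index $u$ if it is contracted.
\item Let $\ell$ be the rung $(y_i,t_i)$, with index $1$. Lower the index of the arc of step $i+1$ to $u$, so that $\omega_i$ has index $0$ and $\text{rung}\cdot\omega_i$ has index $1$. For $i=0$ we are done. For $i\ge1$, also lower the index of the arc of step $i$ to $u$ if the link of that step is contracted. Then $\omega_{i-1}$ has index $u$.
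\end{itemize}
If a subsequent step receives a function of index $0$, give its rung index $1-u$. Its output has index $0$ if its link is present and index $u$ otherwise, and it still contributes $C\eps^c$. In the last integral $\int\varphi\,\omega_0$, give $\varphi$ index $1$ or $1-u$ as needed. The powers of $W$ are at most those in Lemma~\ref{lem:ladder}, and every line has index at least $u$.

We gain a further small factor from the restriction $\psi(\ell)>m\Omega$. The line $\ell$ lies on a cycle formed by an arc and at most three spine lines. By \eqref{eq:cos}, another line of this cycle has $\psi>m\Omega/9$. By Markov's inequality,
\[
\|\varphi\,1\{\psi>m\Omega/9\}\|_1\le9\,WW/m .
\]
Together with the first bound in \eqref{eq:line} and interpolation, this lets us estimate the restricted line with the usual power of $WW$ and a factor $C(m^{-1}+\eps)^c$.

At most three steps have been affected, so this region contributes at most
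\[
C^n\eps^{c(n-3)_+}(m^{-1}+\eps)^c\,\Omega\,\mathcal W .
\]
Take $m=\eps^{-c/2}$, with $c$ as in Lemma~\ref{lem:ladder}, and sum over $n$.
\end{proof}

\section{Proof of Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
By Lemma~\ref{lem:AN} and Proposition~\ref{prop:boot}, $-1/\chi$ has derivative at least $1-C\eps^c$ almost everywhere on $(0,\lambda_O)$. Integrating from $\lambda$ to $\lambda_O$ gives the upper bound in \eqref{eq:gamma}. The lower bound was shown after \eqref{eq:spr}. The case $\lambda=0$ gives the bounds on $\lambda_O$.

For \eqref{eq:tri}, fix the two inner marks and apply \eqref{eq:young} with indices $1-u$, $2u$, $1-u$. By \eqref{eq:line},
\[
T^3_{\lambda_O}(x,y)\le C\eps^c\,W(a)W(b)\Big(\int W^{1+\theta}\dd\Pcal\Big)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oze}]
(a) For $\lambda=0$ take $\Pi=0$. For $0<\lambda<\lambda_O$ put $\Pi=\sum_{n\ge1}(-1)^n\pi^{(n)}$ and $J=\Phi+\Pi$. Lemmas~\ref{lem:ladder} and~\ref{lem:dispdiag} give the three norm bounds, with a constant $\beta_0=C\eps^c$. Letting $m\to\infty$ in \eqref{eq:expansion} gives $T=JG$, that is, $(1-\lambda J)G=1$. A self-adjoint operator with a left inverse is invertible. So $J=TG^{-1}$ is self-adjoint and commutes with $T$, which gives \eqref{eq:oze}. The same holds for the Fourier transforms.

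For bounded $f$ with bounded spatial support, the Mecke equation gives
\[
\lambda\langle f,Gf\rangle=\E\sum_{\Ccal}\Big(\sum_{x\in\Ccal}f(x)\Big)^2\ge0,
\]
where $\Ccal$ runs over the clusters. Taking $f$ to be a function of the mark times the indicator of a large ball shows that $\widehat G(0)\ge0$. Since $\widehat G(0)^{-1}=1-\lambda\widehat J(0)$, we obtain
\begin{equation}\label{eq:top}
\lambda\,\Sp(\widehat J(0))\le1 .
\end{equation}

The kernels $\Pi_\lambda$ are dominated by the integrable kernel $\bar\pi=\sum_n\bar\pi^{(n)}$ evaluated at $\lambda_O$. Define $\Pi_{\lambda_O}/\bar\pi$ as a weak-$*$ limit of $\Pi_\lambda/\bar\pi$ along a sequence $\lambda\uparrow\lambda_O$. Self-adjointness, the norm bounds and \eqref{eq:top} survive weak limits. Since $\tau_\lambda\uparrow\tau_{\lambda_O}\le1$, so does \eqref{eq:oze}.

(b) Let $h$ be the top unit eigenfunction of $D$. Put $\Delta=D-\widehat\Phi(k)$ and $e=e(k)$. Then $e\le\langle h,\Delta h\rangle\le\op\Delta\le K^3e$.

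Let $f$ be a unit vector whose component orthogonal to $h$ has norm $r$. Then $\langle f,Df\rangle\le1-r^2/K$. Also $|\langle f,Bf\rangle-\langle h,Bh\rangle|\le2r\op B$ for self-adjoint $B$. Optimising over $r$ gives
\[
\Sp(D-B)\le1-\langle h,Bh\rangle+K\op B^2 .
\]
The function $t\mapsto\Sp(\widehat J(0)-t\Delta)$ is convex. So for $N\ge1$,
\[
\Sp(\widehat J(0))-\Sp(\widehat J(0)-\Delta)\ge\frac{1-\Sp(D-N\Delta)-2\beta_0}{N}.
\]
If $e\le\sqrt{\beta_0}$, take $N=\sqrt{\beta_0}/e$ and $B=N\Delta$. Otherwise take $N=1$. In both cases the right side is at least $(1-C\sqrt{\beta_0})e$. By (a), $\widehat J(k)$ differs from $\widehat J(0)-\Delta$ by at most $K\beta_0e$ in norm. With \eqref{eq:top},
\[
1-\lambda\,\Sp(\widehat J(k))\ge\lambda(1-C\sqrt{\beta_0})\,e .
\]
Finally, $\lambda\widehat T(k)$ is obtained by applying $z\mapsto z/(1-z)$ to $\lambda\widehat J(k)$. On $(-\infty,1)$ this function is increasing and greater than $-1$. Since $\Sp(\widehat J(k))\le\Sp(\widehat\Phi(k))+\beta_0$, the claim follows with $\beta=C\sqrt{\beta_0}$.
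\end{proof}

\section{A Model with an Infinite Triangle}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. We start from a nearly critical model without marks, and add rare hubs on a sequence of scales. The hubs of each scale are too sparse to percolate, but they raise the susceptibility enough to activate the next scale. In this section constants may depend on $d$, $p$ and $p'$.

\subsection{Construction}
Fix $b\in[1/2,1)$ with $(1-b)p'<2$, and then a small $\eta>0$. Take $L$ large, with $(L/2)^{\eta/4}\ge8$. We may assume that $\eps_0$ is so small that Proposition~\ref{prop:boot} applies, with this $L$, to the unmarked model $\varphi_0=\eps_01_B$, where $B$ is the centred ball of volume $1/\eps_0$. For a large integer $J$, let $\mu_*=\lambda_J\in[1/2,2]$ and define $R_0$ by $\chi_J=R_0^{2-\eta}$. Thus $R_0\to\infty$ as $J\to\infty$.

We claim that, for large $J$, the unmarked model satisfies
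\begin{equation}\label{eq:base}
\int\tau_{\mu_*}(x)\,\mathrm e^{|x|/R_0}\dd x\le4d\,\chi_J .
\end{equation}
For a coordinate $x_i$, put $\Delta_j=\int\tau_{\lambda_j}(x)(\cosh(\sqrt d\,x_i/R_0)-1)\dd x$. Then $\Delta_0=O(R_0^{-2})$. As long as $\Delta_j\le\chi_j/(2L)$, \eqref{eq:spr} gives
\[
\Delta_{j+1}\le\sum_{n\ge0}\delta_j^n\big((\chi_j+\Delta_j)^{n+1}-\chi_j^{n+1}\big)\le2L^2\Delta_j .
\]
By induction, $\Delta_j/\chi_j\le(4L)^j\Delta_0\le\chi_J^{1+\eta/4}\Delta_0=O(R_0^{-\eta/2})$ for $j\le J$. Summing over the coordinates gives \eqref{eq:base}.

Let $R_{j+1}=R_j^{1+\eta}$, and let $V_j$ be the volume of a ball of radius $R_j$. Put $c_0=1/(8(3^d\mathrm e^3+1))$ and $X_j=R_0^{2-2\eta}(V_j/V_0)^b$. For $j\ge1$ define
\[
P_j=\frac{c_0}{V_j},\qquad P_jW_j^2=\frac{X_j}{X_{j-1}^2},\qquad \rho_j=\frac{W_j}{V_j}.
\]
The marks are $0,1,2,\dots$. Mark $j\ge1$ has probability $P_j$, and mark $0$ has the remaining probability $P_0$. Points with mark $0$ are \emph{light}, and the others are \emph{hubs}. Two light points are joined according to $\varphi_0$. A light point and a hub of mark $j$ are joined according to $\varphi_j=\rho_j1\{|x|\le R_j\}$. Hubs are never joined to each other.

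For large $R_0$ we have $\rho_j\le\eps_0$ and $W_j\ge1$. With $W_0=1$, we also have $D(i,j)\le W_iW_j$. Since $X_j\ge R_j^{2-2\eta}$,
\[
P_jW_j^p=P_j^{1-p/2}(X_j/X_{j-1}^2)^{p/2}\le CR_{j-1}^{\,d(p/2-1)-p+O(\eta)} .
\]
The exponent is negative for small $\eta$ exactly because $p<2d/(d-2)$. So $\sum_{j\ge1}P_jW_j^p\to0$ as $R_0\to\infty$. In particular $\op D\to1$, and Assumption M$(p,2)$ holds after normalisation. Similarly, for fixed $R_0$,
\[
P_jW_j^{p'}=O\big(R_{j-1}^{\,d((1-b)p'/2-1)+O(\eta)}\big),
\]
so $W\in L^{p'}$. We continue with the model before normalisation. Set $\lambda_*=\mu_*/P_0\le4$ and $\mu=\lambda P_0$. All statements below are for $R_0$ large.

\subsection{Upper bounds}
Let $\tau^{[j]}$ be the probability that two light points are connected using only marks at most $j$. Let $g_j$ be the measure $\delta_0+\mu\tau^{[j]}(x)\dd x$ on $\R^d$, and let $y_j$ be its total mass.

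\begin{lemma}\label{lem:upper}
For $\lambda\le\lambda_*$ and $j\ge0$,
\[
\bar y_j:=\int\mathrm e^{|x|/R_j}g_j(\mathrm dx)\le R_0^{2^{j+1}}\qquad\text{and}\qquad y_{j+1}\le y_j+16P_{j+1}W_{j+1}^2y_j^2 .
\]
If $y_j<X_j/32$ for some $j$, then $\chi(\lambda)<\infty$.
\end{lemma}

\begin{proof}
The bound on $\bar y_0$ follows from \eqref{eq:base}. Assume the bound on $\bar y_j$. Then $\bar y_j\le\exp(R_j^\eta/2)$. Drop the subscript $j+1$ from $R,V,P,W,\varphi$.

Two hubs of mark $j+1$ are connected through smaller marks with probability $\zeta\le\min(1,\mu\,\varphi*g_j*\varphi)$. Using the first bound for $|x|\le3R$ and the second otherwise,
\[
\int\zeta(x)\,\mathrm e^{|x|/R}\dd x\le3^d\mathrm e^3V+2\mathrm e^2W^2\,\mathrm e^{1-R_j^\eta}\bar y_j\le(3^d\mathrm e^3+1)V\le\frac1{2\lambda_* P}.
\]
Cutting a path at its hubs of mark $j+1$, the BK inequality gives
\[
g_{j+1}\le g_j+\mu\lambda P\,(\varphi*g_j)^{*2}*\sum_{n\ge0}(\lambda P\zeta)^{*n}.
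\]
This proves the recursion for $y_{j+1}$. It also gives $\bar y_{j+1}\le\bar y_j+16\mathrm e^2PW^2\bar y_j^2$, which closes the induction because $PW^2$ is small.

Now suppose that $y_j<X_j/32$. Put $r_i=y_i/X_i$ and $s_i=16P_{i+1}W_{i+1}^2y_i=16r_iX_{i+1}/X_i$. Then $y_{i+1}\le(1+s_i)y_i$.

If $s_i\ge1$ for all $i\ge j$, then $32r_{i+1}\le(32r_i)^2$, so $\log r_i\le-c2^i$ for large $i$. But $\log X_{i+1}=O((1+\eta)^i)$, so $s_i\to0$, a contradiction. Hence $s_i<1$ for some $i$. Since
\[
\frac{P_{i+2}W_{i+2}^2}{P_{i+1}W_{i+1}^2}=R_i^{-bd\eta(1-\eta)}\le\frac14,
\]
from then on $s_{i+1}\le s_i/2$. So the $y_i$ are bounded. Every path from a hub starts with a light point, so $\widehat T(0)$ is bounded by a multiple of $WW$. Thus $\chi(\lambda)<\infty$.
\end{proof}

\subsection{Lower bounds}

\begin{lemma}\label{lem:lower}
$\chi(\lambda_*)=\infty$.
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_*$ and $m_j=K_1(X_jV_j)^{1/2}$, where $K_1$ is a large constant chosen before $R_0$. Call a hub of mark $j$ \emph{good} if it is connected to at least $m_j$ light points, using only points with smaller marks within distance $2R_j$ of it. We show that an added hub is good with probability at least $1/40$.

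Let $j=1$, and let $Y$ be the number of light points connected to the hub through light points. We have $y_0=R_0^{2+O(\eta)}$, $W_1=R_0^{d/2-1+O(\eta)}$ and $\rho_1=R_0^{-d/2-1+O(\eta)}$. As $d>6$, both $\rho_1y_0^2$ and $y_0/W_1$ are small.

A light cluster with $n$ points within distance $R_1$ of the hub is joined to it with probability at least $\rho_1n-\rho_1^2n^2$. So the Mecke equation and \eqref{eq:tree} give
\[
\E Y\ge\mu W_1(y_0-\rho_1y_0^3)\ge\tfrac12\mu W_1y_0,\qquad \E Y^2\le(1+\E Y)^2+y_0^2\,\E Y\le5(\E Y)^2 .
\]
By the Paley--Zygmund inequality, $Y\ge\E Y/2$ with probability at least $1/20$. Also $\E Y/2\ge m_1$, since $m_1=K_1\sqrt{c_0}\,W_1R_0^{2-2\eta}$ and $y_0\ge R_0^{2-\eta}/2$. The probability that one of these points lies further than $2R_1$ from the hub is at most $\mu W_1\bar y_0\mathrm e^{-R_0^\eta}=o(1)$. This proves the case $j=1$.

Now consider a hub $v$ of mark $j+1$. Place $cV_{j+1}/V_j$ disjoint balls of radius $3R_j$ within distance $R_{j+1}$ of $v$. Call such a ball a success if the following three things happen:
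\begin{itemize}
\item there is a hub of mark $j$ within distance $R_j$ of its centre;
\item the hub of mark $j$ closest to the centre is good;
\item $v$ is adjacent to one of the light points witnessing this.
\end{itemize}
The balls are independent. Since $\rho_{j+1}m_j=K_1c_0^{-1/2}(V_j/V_{j+1})^{(1-b)/2}\le1$, each is a success with probability at least $c\rho_{j+1}m_j$. So the number of successes is binomial with mean at least
\[
c\,\frac{V_{j+1}}{V_j}\,\rho_{j+1}m_j=c\,K_1c_0^{-1/2}\,\frac{m_{j+1}}{m_j}\ge\frac{m_{j+1}}{m_j}+1,
\]
provided $K_1$ is large. The median of a binomial variable is at least the integer part of its mean. Hence $v$ is good with probability at least $1/2$.

It follows that a ball of radius $3R_j$ contains $m_j$ mutually connected light points with probability at least $c$. By the Mecke equation, $\int\tau(x;0,0)\dd x\ge cm_j^2/V_j\ge cX_j$ for every $j$.
\end{proof}

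\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:lower}, $0<\lambda_O\le\lambda_*$. Since $\chi(\lambda_O)=\infty$, Lemma~\ref{lem:upper} shows that at $\lambda_O$ we have $y_j\ge X_j/32$ for all $j$. By the same lemma, $g_j$ has mass at most $1$ outside the ball of radius $R_j'=2^{j+1}R_j\log R_0$. Hence
\[
\int_{|x|\le R_j'}\tau_{\lambda_O}(x;0,0)\dd x\ge cX_j .
\]
Restricting the inner marks to $0$ and averaging over the ball of radius $3R_j'$ gives
\[
\operatorname*{ess\,sup}_xT^3_{\lambda_O}(x;0,0)\ge\frac{cX_j^3}{(R_j')^d}=V_j^{3b-1+o(1)} .
\]
Since $b\ge1/2$, the right side tends to infinity with $j$.
\end{proof}

\end{document}
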